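\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\modsym}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title[Disc averages and modular symbols]{Hyperbolic disc averages\\ and modular symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a cocompact Fuchsian group and $\alpha$ a non-zero real harmonic
$1$-form. Petridis and Risager showed that the normalized modular symbols
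$\modsym{\g}{\alpha}$, ordered by the distance from $\g z$ to $w$, are
asymptotically Gaussian. We give a short proof. It rests on Green's formula
and the ordinary differential equation $y''+y'+\lambda y=h$.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Huber \cite{huber} counts the points of an orbit in a
large hyperbolic disc. Let $\G$ be a discrete subgroup of
$\mathrm{PSL}_2(\R)$ such that $X=\G\backslash\Hy$ is compact, and write
$r(\cdot,\cdot)$ for distance and $\mu$ for area in the hyperbolic plane
$\Hy$. For fixed $z,w\in\Hy$ the theorem reads
\begin{equation}\label{huber}
N(x):=\#\{\g\in\G : r(\g z,w)\le x\}\sim\frac{\pi e^x}{\vol(X)},
\qquad x\to\infty.
\end{equation}

Now let $\alpha\neq0$ be a real harmonic $1$-form on $X$, with pointwise
Riemannian length $\abs{\alpha}$ and norm
$\norm{\alpha}^2=\int_X\abs{\alpha}^2d\mu$. Its primitive
$F(p)=\int_w^p\alpha$ is a harmonic function on $\Hy$. The modular symbols are
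the periods
\begin{equation}\label{period}
\modsym{\g}{\alpha}=\int_p^{\g p}\alpha=F(\g p)-F(p),\qquad \g\in\G,
\end{equation}
which do not depend on $p$. Petridis and Risager \cite{pr} found their
limiting distribution over the elements counted in \eqref{huber}. They
computed every moment, by continuing the series
$\sum_\g\modsym{\g}{\alpha}^n(\cosh r(\g z,w))^{-s}$ meromorphically,
determining its pole at $s=1$ and its growth on vertical lines by induction on
$n$, and shifting contours.

Gaussian laws are also known for other orderings. For groups with cusps and
the ordering by denominators, Constantinescu \cite{const} replaced the method
of moments by characteristic functions; his argument uses twisted Eisenstein
series and the perturbation theory of the lowest eigenvalue of a twisted
Laplacian. For counting in hyperbolic groups see \cite{gtt,cp}. On the
dynamical side there is the central limit theorem for Anosov flows
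\cite{ratnerclt}, proved with Markov partitions, and Gou\"ezel \cite{gouezel}
has shown that limit theorems for mixing systems survive conditioning on both
ends of the trajectory.

In this paper we prove the theorem of Petridis and Risager \emph{without
analytic continuation, perturbation theory or dynamics}.

\begin{theorem}[{\cite[Theorem 1.1]{pr}}]\label{main}
For $z,w\in\Hy$ put
$$[\g,\alpha]=\sqrt{\frac{\vol(X)}{2\norm{\alpha}^2\,r(\g z,w)}}\,
\modsym{\g}{\alpha}.$$
For every interval $[a,b]$,
$$\lim_{x\to\infty}
\frac{\#\{\g\in\G : r(\g z,w)\le x,\ [\g,\alpha]\in[a,b]\}}{N(x)}
=\frac1{\sqrt{2\pi}}\int_a^be^{-t^2/2}\,dt.$$
\end{theorem}

For the finitely many $\g$ with $\g z=w$, the symbol $[\g,\alpha]$ may be
given any value. We deduce Theorem \ref{main} from a continuous analogue.
Throughout,
$$B_x=\{p\in\Hy: r(p,w)\le x\},\qquad c=\frac{\norm{\alpha}^2}{\vol(X)}.$$

\begin{theorem}\label{continuous}
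For every smooth $\G$-invariant function $\psi$ on $\Hy$ and every $t\in\R$,
\begin{equation}\label{limit}
\lim_{x\to\infty}\frac1{\pi e^x}\int_{B_x}\psi\,e^{itF/\sqrt x}\,d\mu
=\frac{e^{-ct^2}}{\vol(X)}\int_X\psi\,d\mu .
\end{equation}
\end{theorem}

In Section \ref{secdisc} we evaluate the disc average of any bounded function
on $\Hy$ that nearly satisfies an eigenvalue equation. Two applications of this
formula give Theorem \ref{continuous} in Section \ref{secapprox}. In Section
\ref{secchar} we take $\psi$ concentrated near the orbit of $z$ and obtain both
\eqref{huber} and Theorem \ref{main}. We do not recover the analytic
continuation and the moment asymptotics of \cite{pr}; the point is that Theorem
\ref{main} does not need them.

The individual devices are known. Randol \cite{randol} proved the
equidistribution of large circles by expanding in eigenfunctions. The reduction
of such questions to a second order differential equation is the method of
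Ratner \cite{ratnermix}, which Corso and Ravotti \cite{cr} applied to circle
averages and to \eqref{huber}. Green's formula is used in a similar way for
integral means of Bloch functions \cite[Chapter 8]{pomm}. The twist by
$e^{i\e F}$ and the approximate eigenvalue $c\e^2$ go back to Phillips and
Sarnak \cite{ps}, and the twist is also used in \cite{pr}. The function $u$
below is a corrector in the sense of homogenization theory \cite{blp}, and the
smoothing in Section \ref{secchar} is standard, see e.g.\ \cite{em}. What we add
is the observation that the differential equation is stable enough for an
explicit approximate eigenfunction to replace the spectral theory of the twisted
Laplacian.

\section{Disc averages}\label{secdisc}

The group plays no role in this section. Let $\Delta$ be the Laplace operator of
$\Hy$, with the sign for which $-\Delta\ge0$. For a smooth function $f$ on $\Hy$
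let $M_f(x)$ be its mean value on the circle $\partial B_x$, and let
\begin{equation}\label{defA}
A_f(x)=\frac1{\pi e^x}\int_{B_x}f\,d\mu
=2e^{-x}\int_0^xM_f(\rho)\sinh\rho\,d\rho .
\end{equation}
Since $A_1(x)=(1-e^{-x})^2$, we have $\abs{A_f(x)}\le\norm{f}_\infty$.

Given $\lambda>0$, write $\lambda=s(1-s)$ with $1/2\le\sigma=\Re(s)<1$. Thus $s$
is real if $\lambda\le1/4$, and $\sigma=1/2$ otherwise. For $x\ge0$ define
\begin{equation}\label{defg}
g_\lambda(x)=\int_0^xe^{-sv}e^{-(1-s)(x-v)}\,dv .
\end{equation}
Then $g_\lambda'+(1-s)g_\lambda=e^{-sx}$, so $g_\lambda$ is the solution of
$y''+y'+\lambda y=0$ with $y(0)=0$, $y'(0)=1$. Taking absolute values in
\eqref{defg} gives
\begin{equation}\label{boundsg}
\abs{g_\lambda(x)}\le\min\bigl(2,\,xe^{-(1-\sigma)x}\bigr),\qquad
\int_0^\infty\abs{g_\lambda(x)}dx\le\frac1{\sigma(1-\sigma)}
=\max(4,\lambda^{-1}).
\end{equation}

\begin{lemma}\label{key}
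If $f$ is smooth, $f$ and $\Delta f$ are bounded, and $\lambda>0$, then for all
$x\ge0$
$$\abs{A_f(x)-\int_0^xg_\lambda(x-\rho)M_f(\rho)\,2e^{-2\rho}\,d\rho}
\le\max(4,\lambda^{-1})\norm{\Delta f+\lambda f}_\infty .$$
\end{lemma}

\begin{proof}
Differentiation of \eqref{defA} and Green's formula
$\int_{B_x}\Delta f\,d\mu=2\pi\sinh(x)M_f'(x)$ give, respectively,
$$A_f'+A_f=(1-e^{-2x})M_f,\qquad A_{\Delta f}=(1-e^{-2x})M_f'.$$
We differentiate the first identity, insert the second, and add $\lambda A_f$:
$$A_f''+A_f'+\lambda A_f=h,\qquad
h(x):=2e^{-2x}M_f(x)+A_{\Delta f+\lambda f}(x).$$
As $A_f(0)=A_f'(0)=0$, variation of constants yields
$A_f(x)=\int_0^xg_\lambda(x-\rho)h(\rho)\,d\rho$. The second term of $h$ is
bounded by $\norm{\Delta f+\lambda f}_\infty$, so the lemma follows from
\eqref{boundsg}.
\end{proof}

\section{Approximate eigenfunctions}\label{secapprox}

We use two textbook facts about the Laplacian of a compact connected surface, see
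\cite[Chapter 6]{warner}. Functions on $X$ are regarded as $\G$-invariant
functions on $\Hy$.
\begin{enumerate}
\item Every smooth function on $X$ is a uniform limit of finite linear
combinations of the constant $1$ and of smooth functions $\phi$ on $X$ with
$\Delta\phi+\lambda\phi=0$ for some $\lambda>0$. Such $\phi$ have mean zero.
\item Every smooth function of mean zero on $X$ equals $\Delta u$ for a smooth
function $u$ on $X$.
\end{enumerate}
Both remain true if $\G$ has torsion: apply them to a torsion-free normal
subgroup of finite index and average over the finite quotient group.

\begin{proof}[Proof of Theorem \ref{continuous}]
Since $\abs{A_f}\le\norm{f}_\infty$, the functions $\psi$ satisfying
\eqref{limit} form a linear space closed under uniform limits. By (i) it is
enough to treat $\psi=\phi$ and $\psi=1$.

Fix $t$ and put $\e=t/\sqrt x$. For each $x$ we shall apply Lemma \ref{key} with
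$\e$ held fixed at this value, and only then let $x\to\infty$. From $dF=\alpha$
and $\Delta F=0$ we get, for any smooth $v$,
\begin{equation}\label{product}
\Delta(ve^{i\e F})=\bigl(\Delta v+2i\e\,dv\cdot\alpha
-\e^2\abs{\alpha}^2v\bigr)e^{i\e F},
\end{equation}
where the dot is the pointwise scalar product of $1$-forms. Note that
$\abs{e^{i\e F}}=1$, and that continuous $\G$-invariant functions are bounded.

\emph{The case $\psi=\phi$.} Let $\lambda>0$ be the eigenvalue of $\phi$ and take
$f=\phi e^{i\e F}$. By \eqref{product},
$\norm{\Delta f+\lambda f}_\infty=O(\abs{\e})$. Since $\lambda$ is fixed, Lemma
\ref{key} gives
\begin{equation}\label{approx}
A_f(x)=\int_0^xg_\lambda(x-\rho)M_f(\rho)\,2e^{-2\rho}\,d\rho+O(\abs{\e}).
\end{equation}
By \eqref{boundsg} the integrand is bounded by $4\norm{\phi}_\infty e^{-2\rho}$
and tends to $0$ for each $\rho$. So $A_f(x)\to0$ by dominated convergence, which
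is \eqref{limit}.

\emph{The case $\psi=1$.} For $t=0$ the claim is $A_1(x)\to1$, so let $t\ne0$.
The mean value of $\abs{\alpha}^2$ on $X$ is $c$. By (ii) there is a smooth $u$
on $X$ with $\Delta u=\abs{\alpha}^2-c$. This time take
$$f=(1+\e^2u)e^{i\e F},\qquad\lambda=c\e^2 .$$
By \eqref{product} the terms of order $\e^2$ in $\Delta f+\lambda f$ cancel:
$$\Delta f+\lambda f=\bigl(2i\e^3\,du\cdot\alpha
+\e^4(c-\abs{\alpha}^2)u\bigr)e^{i\e F}=O(\abs{\e}^3).$$
The error in Lemma \ref{key} is therefore $O(\abs{\e}^3/\lambda)=O(\abs{\e})$,
and \eqref{approx} holds again. As $x\to\infty$ we have $\lambda\to0$, hence
$s\to1$ and $(1-s)x=\lambda x/s\to ct^2$. So, for each fixed $\rho$,
$$g_\lambda(x-\rho)=\frac{e^{-(1-s)(x-\rho)}-e^{-s(x-\rho)}}{2s-1}
\longrightarrow e^{-ct^2}.$$
Moreover $M_f(\rho)\to1$, because $f\to1$ uniformly on compact sets. The
integrand in \eqref{approx} is again $O(e^{-2\rho})$ uniformly for $x\ge1$, and
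dominated convergence gives
$$A_f(x)\longrightarrow e^{-ct^2}\int_0^\infty2e^{-2\rho}\,d\rho=e^{-ct^2}.$$
Since $\norm{f-e^{i\e F}}_\infty=O(\e^2)$, this is \eqref{limit}.
\end{proof}

\section{Calculating the characteristic function}\label{secchar}

It remains to pass from integrals to lattice points. Write $r_\g=r(\g z,w)$ and,
as before, $\e=t/\sqrt x$. Fix $\delta>0$ and a smooth function $k\ge0$ on $\Hy$
of integral $1$, supported within distance $\delta$ of $z$. The function
$\psi(p)=\sum_{\g\in\G}k(\g^{-1}p)$ is smooth and $\G$-invariant, and
$\int_X\psi\,d\mu=1$. By \eqref{period},
\begin{equation}\label{unfold}
\int_{B_x}\psi\,e^{i\e F}d\mu
=\sum_{\g\in\G}e^{i\e\modsym{\g}{\alpha}}\int_{\g^{-1}B_x}k\,e^{i\e F}d\mu .
\end{equation}
Each integral on the right has modulus at most $1$. By the triangle inequality it
vanishes if $r_\g>x+\delta$, while for $r_\g\le x-\delta$ it equals
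$$\kappa(\e):=\int_{\Hy}k\,e^{i\e F}d\mu=1+O(\abs{\e}).$$

First take $t=0$. Then \eqref{unfold} shows that
$N(x-\delta)\le\int_{B_x}\psi\,d\mu\le N(x+\delta)$. By Theorem \ref{continuous}
all limit points of $N(x)\vol(X)/(\pi e^x)$ lie in $[e^{-\delta},e^\delta]$. As
$\delta$ is arbitrary, this proves \eqref{huber}.

For general $t$, \eqref{unfold} gives
$$\biggl\lvert\int_{B_x}\psi\,e^{i\e F}d\mu
-\kappa(\e)\sum_{r_\g\le x}e^{i\e\modsym{\g}{\alpha}}\biggr\rvert
\le2\bigl(N(x+\delta)-N(x-\delta)\bigr).$$
We divide by $N(x)$ and use Theorem \ref{continuous}, \eqref{huber} and
$\kappa(\e)\to1$ to obtain
$$\limsup_{x\to\infty}\,\biggl\lvert e^{-ct^2}
-\frac1{N(x)}\sum_{r_\g\le x}e^{it\modsym{\g}{\alpha}/\sqrt x}\biggr\rvert
\le2(e^\delta-e^{-\delta}).$$
The left side does not depend on $\delta$, so it is $0$.

Now choose $\g$ uniformly at random among the elements with $r_\g\le x$. We have
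shown that the characteristic function of $\modsym{\g}{\alpha}/\sqrt{2cx}$ tends
pointwise to $e^{-t^2/2}$. By L\'evy's continuity theorem this random variable
converges in distribution to a standard Gaussian. Finally, \eqref{huber} gives
$N(x-\sqrt x)/N(x)\to0$, so $r_\g/x\to1$ in probability. By Slutsky's lemma
$$[\g,\alpha]=\sqrt{\frac{x}{r_\g}}\cdot\frac{\modsym{\g}{\alpha}}{\sqrt{2cx}}$$
has the same limiting distribution, and Theorem \ref{main} is proved. \qed

\begin{remark}
The factor $1+\e^2u$ is what makes Lemma \ref{key} applicable when $\psi=1$.
Without it we would only have $\Delta f+\lambda f=O(\e^2)$, and the error would be
as large as the main term. The equation $\Delta u=\abs{\alpha}^2-c$ is solvable on
$X$ for exactly one constant $c$, and this is the origin of the variance
$2\norm{\alpha}^2/\vol(X)$. We never need to know that a true eigenfunction lies
near $(1+\e^2u)e^{i\e F}$, and we need no estimate that is uniform over the
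spectrum of $X$.
\end{remark}

\end{document}
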